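\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{A Bit-Exact, Crossbar-Free Architecture for Ensemble Decoding of Quantum LDPC Codes with GARI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work presents a hardware architecture for min-sum decoding of correlated errors on the graphs produced by Graph Augmentation and Rewiring for Inference (GARI). It rests on an exact simplification of the checks that couple $X$ and $Z$ errors. We prove that, for any CSS circuit under depolarizing noise, $Y$-error variables never send a negative message. The coupling is then a reweighting of priors, driven only by variables whose extrinsic log-likelihood ratio is negative. No message has to be stored for any $Y$ error, and the decoder output is unchanged.

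For the $[[144,12,12]]$ code, we combine this reduction with a static schedule without crossbars and an explicit conflict-free mapping to 36 memory tiles, against 45 previously and a lower bound of 35. An iteration takes 948 cycles instead of 1728. The 24-decoder ensemble, which previously required eight VU19P FPGAs, needs 6.7 times fewer memory bits, and its memory fits in one device. At the clock frequency and iteration count of the previous design, the average latency falls from 596\,ns to 339\,ns per round. Cycle and memory counts are derived analytically. The design has not been synthesized.
\end{abstract}

\section{Introduction}

A decoder for a fault-tolerant quantum computer must keep pace with syndrome extraction, and it must be small enough to be replicated for every code block. Both requirements become harder when the decoder uses the correlations between $X$ and $Z$ errors. For twelve rounds of the $[[144,12,12]]$ bivariate bicycle code \cite{bravyi}, known as the gross code, one syndrome type involves 8784 error variables. The correlated model involves 67\,752, of which 51\,048 are $Y$ errors \cite{maan}.

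Fast hardware exists for a single syndrome type. Maurer et al.\ implemented a fully parallel Relay-BP decoder on an FPGA \cite{maurer}. RingBP \cite{ring} reduces its area by folding the translation symmetry of the code into time, and the SCOPE prototype \cite{scope} uses the same symmetry on a two-round window. The hardware reported in these works does not exploit $X$--$Z$ correlations.

The GARI method \cite{maan} makes these correlations usable by plain min-sum decoding. An ensemble of 24 GARI decoders reaches a logical error rate of about $7\times10^{-9}$ on the gross code at physical error rate $10^{-3}$. Its first architecture has an average latency of 273\,ns per round but needs 48 FPGAs. B\'ascones, Maan, Savin and Garcia-Herrero \cite{bascones} reduced this to eight FPGAs, at 596\,ns per round, and left integration on one chip as future work. GARI++ \cite{garipp} builds on their architecture and identifies message storage as an obstacle to further scaling.

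Much of the remaining cost comes from the $Y$ errors. The core of \cite{bascones} treats their messages as arbitrary signed numbers, each of which is stored, tagged and routed. Its three crossbars take 76\,153 of its 122\,393 look-up tables (LUTs), and its 704 block RAMs (BRAMs) limit a device to three cores.

This work shows that these messages are far from arbitrary. Under depolarizing noise, a $Y$ error is never more likely than either of its components. We prove that this inequality fixes the sign of every message leaving a $Y$ variable, so that the coupling checks reduce exactly to a few numbers per $X$ or $Z$ error. We then replace the heuristic memory mapping of \cite{bascones} by an explicit one, and reorder the operations so that the two syndrome types are processed at the same time. Every step preserves the decoder output bit for bit, so accuracy and iteration counts need no new simulation.

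Several ingredients are known. Representing a min-sum check by two minima, an index and one sign per edge is standard \cite{huang}; our reduction removes the signs and the edges. Shifter-based datapaths are standard for quasi-cyclic codes \cite{mansour}, and the symmetry of the circuit-level matrices is described in \cite{ring,scope}. Lowering the weights of one error type near suspected errors of the other is the idea of correlated matching \cite{fowler}, and related message-passing schemes appear in \cite{infoopt}. To our knowledge, it has not been shown before that GARI performs such a sparse reweighting exactly.

Section II specifies the decoder. Section III proves the reduction and describes the architecture. Section IV derives its timing and memory for the gross code, and Section V concludes.

\section{Background}

GARI \cite{maan} writes the correlated detector error model as
\begin{equation}
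\begin{pmatrix}
0&0&0&D_X&0\\
0&0&0&0&D_Z\\
I&0&U&I&0\\
0&I&V&0&I
\end{pmatrix}
\begin{pmatrix}e_Z\\e_X\\e_Y\\\bar e_Z\\\bar e_X\end{pmatrix}
=\begin{pmatrix}s_X\\s_Z\\0\\0\end{pmatrix}.
\end{equation}
The matrices $D_X$ and $D_Z$ have no repeated columns, and every column of $U$ and $V$ has weight one.

We call each column $n$ of $D_X$ or $D_Z$ a \emph{node}, and refer to the two matrices as the two \emph{sides}. A node indexes one barred variable, one check of $U$ or $V$, and one degree-one variable of $e_Z$ or $e_X$, whose prior log-likelihood ratio (LLR) is $\lambda_n$. Each variable $y$ of $e_Y$, with prior LLR $\lambda_y$, is an \emph{edge} joining two nodes on opposite sides. Write $E(n)$ for the edges at $n$, and $n^y$ for the other end of $y\in E(n)$.

Let $L_n$ be the posterior of the barred variable. Let $r_n$ and $m_{n\to y}$ be the messages from check $n$ to that variable and to edge $y$. An update of check $n$ first forms its inputs,
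\begin{equation}\label{eq:in}
a_n=\sat(L_n-r_n),\qquad q_y=\lambda_y+m_{n^y\to y},
\end{equation}
and then sets
\begin{align}
r_n&\leftarrow f\Big(\min\{\lambda_n,\min_{y}|q_y|\}\Big)\prod_{y}\sgn q_y,\label{eq:r}\\
m_{n\to y}&\leftarrow f\Big(\min\{|a_n|,\lambda_n,\min_{z\ne y}|q_z|\}\Big)\nonumber\\
&\qquad\times\sgn a_n\prod_{z\ne y}\sgn q_z,\label{eq:m}\\
L_n&\leftarrow\sat(a_n+r_n).\label{eq:L}
\end{align}
Here $y,z\in E(n)$, $\sgn0=1$, and $\sat$ is the saturation rule. The function $f$ performs normalization and rounding. We only assume $0\le f(x)\le x$, which covers normalized and offset min-sum. The message to the degree-one variable is never used. Initially $m=0$ and $L_n=r_n=f(\lambda_n)$.

Let $\mathsf X_k$ and $\mathsf Z_k$ denote the $k$th serial min-sum passes over the checks of $D_X$ and $D_Z$. Let $\mathsf U_k$ and $\mathsf V_k$ denote the $k$th updates of all checks of $U$ and $V$. The \emph{reference decoder} executes
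\begin{equation}\label{eq:ref}
\mathsf X_1,\mathsf U_1,\mathsf Z_1,\mathsf V_1,\ \mathsf X_2,\mathsf U_2,\mathsf Z_2,\mathsf V_2,\ \dots
\end{equation}
It stops after $\mathsf Z_i$ if the hard decisions satisfy $D_Z\bar e_X=s_Z$. This is the schedule of \cite[Table~I]{bascones}, with concurrent independent steps written in sequence. Members of an ensemble differ only in their check orders, and the first one to converge provides the output.

For the gross code, $D_X$ is $792\times7920$, $D_Z$ is $936\times8784$, and there are 51\,048 edges, at most 23 at any node \cite{bascones}. We keep the 8-bit check messages and 10-bit variable messages of \cite{bascones}. Priors may be any integers from 0 to 127 on the message scale, which includes the 6-bit priors used there.

\section{Architecture proposal}

\subsection{Overview}

A core contains two serial units, one for each side, and one $U,V$ unit. All of them follow a fixed schedule.

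Costs are counted in a synchronous model in which each memory has one read port and one write port, and a serial unit starts one check per cycle. The serial unit of \cite{bascones} has eight pipeline stages and an overhead of ten cycles. Ours has two more stages, so we allow ten stages and twelve cycles of overhead per pass, including the convergence test. The $U,V$ unit may have up to 59 stages. A check order is \emph{admissible} if checks that share a variable are more than ten positions apart, which is the separation reported in \cite{bascones}.

We call the priors \emph{dominant} if
\begin{equation}\label{eq:dom}
\lambda_y\ge\lambda_n\ge0\quad\text{for all }n\text{ and all }y\in E(n).
\end{equation}
Lemma~\ref{lem:dom} shows that depolarizing noise has this property. The main result is the following.

\begin{theorem}\label{thm:main}
Consider twelve rounds of the gross code with dominant priors, and 24 decoders with arbitrary admissible check orders. For every syndrome, the architecture below has these properties.
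\begin{enumerate}
\item Each core produces the same hard decisions as the reference decoder in every iteration.
\item A decoding with $i$ iterations takes $948$ cycles if $i=1$, and $948i+330$ cycles if $i\ge2$.
\item The memories of all 24 cores occupy at most $1669$ BRAMs of 36\,Kb and $497\,664$ LUTs of distributed RAM.
\end{enumerate}
\end{theorem}

The proof is completed in Section IV.

\subsection{Exact reduction of the $U,V$ checks}

This subsection applies to any CSS code and uses no symmetry.

\subsubsection{Dominance of the priors}
At each noise location, the detector error model has one independent mechanism for each non-identity Pauli operator $X(x)Z(z)$, where $x$ and $z$ are binary vectors. Call a mechanism \emph{mixed} if $x\ne0$ and $z\ne0$. As in GARI, the circuit is CSS: the mechanism has $X$-syndrome $\phi(z)$ and $Z$-syndrome $\psi(x)$, for linear maps $\phi$ and $\psi$ that depend on the location.

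Mechanisms with equal syndromes are merged into one column. If their probabilities are $\pi_j\le1/2$, the column has probability $\frac12(1-\prod_j(1-2\pi_j))$, or $\sum_j\pi_j$ in the usual approximation. We assume that column probabilities are at most $1/2$.

\begin{lemma}\label{lem:dom}
Suppose that, at each location, all mixed mechanisms have a common probability $\mu$ and all other mechanisms have probability at least $\mu$. The value $\mu$ may depend on the location. Then the priors are dominant, also after any non-decreasing quantization that maps zero to zero.
\end{lemma}

\begin{proof}
Let edge $y$ have syndromes $(u,v)$, both nonzero. At any location that contributes to $y$, fix $x_0$ with $\psi(x_0)=v$. The map $(x,z)\mapsto(x+x_0,z)$ is injective and sends mechanisms with syndromes $(u,v)$ to mechanisms with syndromes $(u,0)$. The former are mixed and have probability $\mu$. The latter are not the identity, because $z\ne0$, so they have probability at least $\mu$.

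Both merging rules are non-decreasing in each probability and in the set of mechanisms. Hence column $(u,v)$ is no more likely than column $(u,0)$, that is, $\lambda_y\ge\lambda_u\ge0$. Exchanging $x$ and $z$ gives $\lambda_y\ge\lambda_v\ge0$. The quantization preserves these inequalities.
\end{proof}

A one- or two-qubit depolarizing channel is a product of independent mechanisms of equal probability \cite{chao,stim}, so it satisfies the hypothesis. Preparation flips, measurement flips and additional dephasing satisfy it with $\mu=0$. Error rates may vary across the device.

\subsubsection{Records and activities}
Consider an update of check $n$. Let $M_n\le M'_n$ be the two smallest elements of the multiset that contains two copies of $\lambda_n$ and the inputs $q_y$, $y\in E(n)$. If $M_n<\lambda_n$, let $j_n$ be an edge that attains $M_n$, and otherwise let $j_n=0$. We call $(M_n,M'_n,j_n)$ the \emph{record} of $n$, and $(\lambda_n,\lambda_n,0)$ its \emph{default record}.

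The \emph{activity} of $n$ is $b_n=\max\{0,-a_n\}$, and $n$ is \emph{active} if $b_n>0$. Before its first update, a node has the default record and $b_n=0$. Define
\begin{equation}\label{eq:theta}
\theta_{n\to y}=
\begin{cases}
f(\min\{b_n,M'_n\}),&y=j_n,\\
f(\min\{b_n,M_n\}),&y\ne j_n.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:red}
Let the priors be dominant. For any order of updates and any values $a_n$, the following hold at every update of a check $n$.
\begin{enumerate}
\item[(a)] Every input $q_y$ is nonnegative.
\item[(b)] The outputs satisfy $r_n=f(M_n)$ and $\max\{0,-m_{n\to y}\}=\theta_{n\to y}$.
\item[(c)] The record is unchanged if each $q_y$ is replaced by $\lambda_y-\theta_{n^y\to y}$. It is also unchanged if the edges whose other end is inactive are omitted.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The minimum in \eqref{eq:m} includes the prior of the sending node. Therefore $|m_{n^y\to y}|\le\lambda_{n^y}\le\lambda_y$, and $q_y\ge0$.

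(b) By (a), all factors $\sgn q_y$ equal one, so \eqref{eq:r} gives $r_n=f(M_n)$. The quantity $\min\{\lambda_n,\min_{z\ne y}q_z\}$ equals $M'_n$ if $y=j_n$ and $M_n$ otherwise. If $a_n<0$, then $|a_n|=b_n$, and \eqref{eq:m} gives $m_{n\to y}=-\theta_{n\to y}$. If $a_n\ge0$, then $m_{n\to y}\ge0$ and $\theta_{n\to y}=f(0)=0$.

(c) Apply (b) to the latest update of $n^y$; if there was none, both $m$ and $\theta$ are zero. If $m_{n^y\to y}\le0$, the replacement equals $q_y$. Otherwise $q_y$ and its replacement $\lambda_y$ are both at least $\lambda_n$. Such values never affect the record, because the multiset already contains two copies of $\lambda_n$. If $n^y$ is inactive, the replacement is again $\lambda_y\ge\lambda_n$, so it can be omitted.
\end{proof}

Thus the records of one side are determined by the records and activities of the other, and the messages $m$ need not be stored. All values in a record, apart from the edge label, lie between $0$ and $\lambda_n$. For the gross code a record takes $7+7+5=19$ bits, and $b_n$ can be clipped to 127 without changing \eqref{eq:theta}.

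\begin{corollary}\label{cor:sparse}
Given the list $\mathcal A$ of active nodes on one side, all non-default records of the other side can be computed in $O(\sum_{n\in\mathcal A}(1+|E(n)|))$ operations, independently of the size of the code.
\end{corollary}

\begin{proof}
Start from a table of default records. For each $n\in\mathcal A$ and $y\in E(n)$, insert $\lambda_y-\theta_{n\to y}$ into the record of $n^y$, in constant time. The result is correct by Theorem~\ref{thm:red}(c). Listing the modified records allows the table to be reset later at the same cost.
\end{proof}

Condition \eqref{eq:dom} is needed here. If $\lambda_y<\lambda_n$, the first update of $n$ can give a non-default record although no node is active. We do not bound the number of active nodes, so the hardware below is sized for the case in which all of them are active.

\subsection{The $D_X$ and $D_Z$ units}

\subsubsection{Columns of the decoding matrices}
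Let $G=\mathbb Z_{12}\times\mathbb Z_6$, and write $xy$ for the element $(x,y)$. The gross code is defined by
\begin{gather*}
A_1=30,\quad A_2=01,\quad A_3=02,\\
B_1=03,\quad B_2=10,\quad B_3=20.
\end{gather*}
The $X$ check at $c$ acts on the left qubits $c+A_i$ and the right qubits $c+B_j$. The $Z$ check at $c$ acts on the left qubits $c-B_j$ and the right qubits $c-A_i$. Put $C_{ij}=A_i+B_j$.

In the circuit of \cite{bravyi}, the $Z$ ancillas use $A_1,A_3,B_1,B_2,B_3,A_2$ in CNOT steps 1 to 6. The $X$ ancillas use $A_2,B_2,B_1,B_3,A_1,A_3$ in steps 2 to 7.

Table~\ref{tab:types} lists the resulting column types. A column of $D_Z$ with round $t$ and position $p$ meets the detectors $p+S_0$ in layer $t$ and $p+S_1$ in layer $t+1$. For $D_X$, these sets are $p-S_0$ and $p-S_1$. The types arise as follows.
\begin{itemize}
\item An error on a data qubit is seen in layer $t$ by the checks that read it later in round $t$, and in layer $t+1$ by the others. This gives $\mathrm L_k$ and $\mathrm R_k$ for a left or right qubit already read by $k$ of its three checks.
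\item An ancilla error that flips the measurement gives $\mathrm M$.
\item An ancilla error of the other type, after the $k$th CNOT, spreads to the remaining data qubits. The six data errors of a stabilizer have zero total syndrome, so its column is the sum of the first $k$ of them. This gives $\mathrm H_k$ for $k=2,3,4$, and data-qubit types for $k=1,5$.
\end{itemize}
For example, $\mathrm H_2$ in $D_Z$ is the sum of $\mathrm L_0$ at $p+A_2$ and $\mathrm R_2$ at $p+B_2$, in which $C_{22}$ cancels. An $XX$ or $ZZ$ error after a CNOT equals a single-qubit error before it, so the list is complete.

\begin{table*}[t]
\centering
\caption{Column types $S_0\mid S_1$, offsets $\delta$, and cells $s+\delta$ in $\mathbb Z_6\times\mathbb Z_6$. Type M alternates between two offsets in consecutive rounds.}
\label{tab:types}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|l|c|l||l|c|l}
&\multicolumn{3}{c||}{$D_Z$}&\multicolumn{3}{c}{$D_X$}\\
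Type&$S_0\mid S_1$&$\delta$&Cells&$S_0\mid S_1$&$\delta$&Cells\\\hline\hline
$\mathrm L_0$&$B_1,B_2,B_3\mid\emptyset$&23&20, 33, 43&$A_1,A_2,A_3\mid\emptyset$&30&00, 31, 32\\
$\mathrm L_1$&$B_2,B_3\mid B_1$&53&03, 13, 50&$A_1,A_3\mid A_2$&40&10, 42, 41\\
$\mathrm L_2$&$B_3\mid B_1,B_2$&31&51, 34, 41&$A_3\mid A_1,A_2$&23&25, 53, 24\\
$\mathrm R_0$&$A_1,A_2,A_3\mid\emptyset$&30&00, 31, 32&$B_1,B_2,B_3\mid\emptyset$&20&23, 30, 40\\
$\mathrm R_1$&$A_2,A_3\mid A_1$&14&15, 10, 44&$B_1,B_3\mid B_2$&41&44, 01, 51\\
$\mathrm R_2$&$A_2\mid A_1,A_3$&52&53, 22, 54&$B_3\mid B_1,B_2$&52&12, 55, 02\\
$\mathrm H_2$&$C_{21},C_{23}\mid C_{12},C_{32}$&00&04, 21, 40, 12&$C_{11},C_{12},C_{13},C_{31},C_{32},C_{33}\mid\emptyset$&53&20, 33, 43, 52, 05, 15\\
$\mathrm H_3$&$C_{23}\mid C_{11},C_{12},C_{31},C_{32}$&50&11, 23, 30, 55, 02&$C_{12},C_{13},C_{32},C_{33}\mid C_{21}$&23&03, 13, 35, 45, 21\\
$\mathrm H_4$&$\emptyset\mid C_{11},C_{12},C_{13},C_{31},C_{32},C_{33}$&02&35, 42, 52, 01, 14, 24&$C_{13},C_{33}\mid C_{21},C_{22}$&00&50, 22, 04, 11\\
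$\mathrm M$&$00\mid00$&05, 25&05, 25&$00\mid00$&14, 34&14, 34
\end{tabular}
\end{table*}

An \emph{orbit} is a class of columns under translation by $G$. The matrix $D_Z$ has layers 1 to 13. It contains ten types in each of twelve rounds, and $\mathrm L_0,\mathrm R_0$ in the final layer, which gives 122 orbits.

The matrix $D_X$ has layers 2 to 12. Its three single-layer types give 33 orbits, and its seven two-layer types give 70. Truncated columns of round 1 add the shapes $\{00\}$, $\{A_1,A_2\}$ and $\{B_1,B_2\}$. Those of round 12 add $\{00\}$, $\{A_1,A_3\}$, $\{B_1,B_3\}$ and $S_0$ of $\mathrm H_3$. The total is 110 orbits.

The published column counts are $8784=72\cdot122$ and $7920=72\cdot110$, so every orbit has 72 elements. As a further check, the table gives $72\cdot426$ nonzero entries in $D_Z$ and $72\cdot376$ in $D_X$. These agree with the average row weights 32.77 and 34.18 in \cite{maan}.

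\subsubsection{Memory structure}
Give the column at position $p$ the coordinate $g=p-\delta$ in $D_Z$ and $g=p+\delta$ in $D_X$, with $\delta$ from Table~\ref{tab:types}. For an orbit obtained by merging truncated columns, choose one of the merged types and use its coordinates throughout. Each node is now a pair $(o,g)$, where $o$ is its orbit.

Store node $(o,g)$ in the tile $g\bmod6\in\mathbb Z_6\times\mathbb Z_6$. Each tile holds two nodes of every orbit, one in each of two \emph{halves}, according to whether the first coordinate of $g$ is below 6.

\begin{lemma}\label{lem:map}
No check of $D_X$ or $D_Z$ has two variables in the same tile. Each of the 36 tiles holds 220 variables of $D_X$ or 244 variables of $D_Z$. No mapping with fewer than 35 tiles is conflict-free.
\end{lemma}

\begin{proof}
Consider the detector at $c$ in layer $t$ of $D_Z$. Each of its variables corresponds to a different entry $s$ of the table, taken from $S_0$ of round $t$ or from $S_1$ of round $t-1$. That variable has coordinate $c-(s+\delta)$. The two variables of type M come from consecutive rounds and use different offsets. The 35 listed cells $s+\delta$ are distinct: they are all elements of $\mathbb Z_6\times\mathbb Z_6$ except $45$. Hence the tiles are distinct.

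For $D_X$ the coordinate is $c+(s+\delta)$, and the cells are all elements except $54$. Checks at a time boundary use a subset of the entries. The loads are $2\cdot110$ and $2\cdot122$. Finally, a check in the bulk has 35 variables, which need 35 tiles.
\end{proof}

The argument works for any number of rounds. Each tile has three memories:
\begin{itemize}
\item a \emph{value memory}, which holds $a_n$ between passes and $L_n$ during a pass;
\item a \emph{prior memory} for $r_n$, with two alternating pages and a calibration page that holds $f(\lambda_n)$;
\item an \emph{activity memory} for $b_n$, with two alternating pages.
\end{itemize}

\subsubsection{Check processing and control}
For each check, a control ROM gives the address of its syndrome bit and an 8-bit address for each tile. Three flags per tile indicate whether the tile is used, and whether this is the first or the last visit to the variable in the pass. Check messages are stored as two magnitudes, a tile index and 36 signs \cite{huang}, and are read as zero in the first pass.

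At the first visit, the tile computes $L_n=\sat(a_n+r_n)$, taking $a_n=0$ in the first pass. At the last visit, after the check update, it records the hard decision and writes $a_n=\sat(L_n-r_n)$ and $b_n$. These two operations are the two additional pipeline stages. The convergence test is the parallel parity check of \cite{bascones}.

\begin{lemma}\label{lem:pass}
Suppose that the first $k$ passes on a side are given the values $r_n$ produced by reference updates $0,\dots,k-1$ of that side, where update $0$ is the initialization. Then pass $k$ reproduces the reference hard decisions and outputs the activities of update $k$. It takes $804$ cycles for $D_X$ and $948$ cycles for $D_Z$.
\end{lemma}

\begin{proof}
The first-visit operation is \eqref{eq:L} for update $k-1$, performed just before its result is needed. The last-visit operation is the first equation of \eqref{eq:in} for update $k$, performed just after its operand is final. The operations in between are those of the reference pass. Lemma~\ref{lem:map} excludes port conflicts, and admissibility ensures that every read follows the preceding write. The claim follows by induction on $k$, and the times are $792+12$ and $936+12$.
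\end{proof}

\subsection{The $U,V$ unit}

The circuit is translation invariant, so $G$ permutes the edges. It acts freely on them, because it acts freely on their ends. There are therefore $51\,048/72=709$ edge orbits. Each joins $(o,g)$ to $(o',g+h)$ for all $g$, with $o$, $o'$ and $h$ fixed. We label the edges at a node by numbering their orbits, so the labels do not depend on $g$. The priors themselves need not be translation invariant.

A \emph{sweep} computes the records of one side from the records and activities of the other. The unit has 72 accumulators, one for each $g$, and treats one target orbit $o$ at a time. The accumulators start from the default records. In each cycle, two identical pipelines each take one edge orbit at $o$ and do the following:
\begin{enumerate}
\item read the 72 records and activities of the source orbit $o'$;
\item evaluate \eqref{eq:theta} in each lane;
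\item shift the resulting 7-bit values by $h$;
\item subtract them from the priors $\lambda_y$.
\end{enumerate}
Each accumulator merges its two new values into its record. This compare-and-select is the only feedback loop in the unit. After the last edge orbit, the records go to the record memory and the values $f(M_n)$ go to the prior memories.

Orbits without edges are skipped, and their constant values are written to all pages at calibration. The record and activity memories are duplicated to serve the two pipelines.

\begin{lemma}\label{lem:sweep}
A sweep produces the reference records and messages $r_n$, and takes at most $474$ cycles.
\end{lemma}

\begin{proof}
Correctness is Theorem~\ref{thm:red}(b,c). A target orbit with $d_o>0$ edge orbits takes $\lceil d_o/2\rceil\le(d_o+1)/2$ cycles, and $\sum_o d_o=709$. The total is at most $\lfloor(709+122)/2\rfloor=415$ for $V$ and $\lfloor(709+110)/2\rfloor=409$ for $U$. The pipeline adds at most 59 cycles.
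\end{proof}

\subsection{Decoder interconnect}

The serial units and the $U,V$ unit use the same coordinates. Lane $g$ therefore always communicates with the same half of the tile $g\bmod6$ on each side. This takes fixed wires and a selector between the sides, and replaces two of the three crossbars in \cite{bascones}.

The third crossbar is replaced by the two shifters. Each coordinate of $h$ is split into two digits, using $12=4\cdot3$ and $6=3\cdot2$. A shifter then has four stages of multiplexers with at most four inputs. Both shifters together need $2\cdot72\cdot7\cdot4=4032$ multiplexers, each of which fits in one six-input LUT. There are no tags, queues or stalls.

\section{Resource and timing estimation}

\subsection{Timing}

Let $\mathsf U^*_k$ and $\mathsf V^*_k$ be the sweeps that compute the records of $\mathsf U_k$ and $\mathsf V_k$. A record does not depend on the activity of its own node. Consequently, $\mathsf V^*_k$ need not wait for $\mathsf Z_k$, and $\mathsf U^*_k$ need not wait for $\mathsf X_k$.

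The records of $\mathsf U_1$ are the default ones, since no check of $V$ has been updated yet. They are kept in a constant page, and $\mathsf U^*_1$ is omitted. Table~\ref{tab:sched} gives the remaining dependencies, which follow from \eqref{eq:ref}, and the schedule.

\begin{table}[h]
\centering
\caption{Static schedule, with $\tau_k=948k+330$ and $k\ge1$}
\label{tab:sched}
\begin{tabular}{c|c|c|c}
Task&Start&End&Needs\\\hline\hline
$\mathsf X_1$&$0$&$804$&--\\
$\mathsf Z_1$&$0$&$948$&--\\
$\mathsf V^*_k$&$\tau_k-474$&$\tau_k$&$\mathsf X_k,\ \mathsf U^*_k$\\
$\mathsf X_{k+1}$&$\tau_k-474$&$\tau_k+330$&$\mathsf X_k,\ \mathsf U^*_k$\\
$\mathsf U^*_{k+1}$&$\tau_k$&$\tau_k+474$&$\mathsf Z_k,\ \mathsf V^*_k$\\
$\mathsf Z_{k+1}$&$\tau_k$&$\tau_{k+1}$&$\mathsf Z_k,\ \mathsf V^*_k$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1 and 2]
The durations are those of Lemmas~\ref{lem:pass} and~\ref{lem:sweep}. No unit runs two tasks at once.

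First we check the dependencies. The pass $\mathsf X_1$ ends at $804=\tau_1-474$. For $k\ge2$, $\mathsf X_k$ ends at $\tau_{k-1}+330$, and $\mathsf U^*_k$ ends at $\tau_{k-1}+474=\tau_k-474$. Both $\mathsf Z_k$ and $\mathsf V^*_k$ end by $\tau_k$. Every task therefore starts after the tasks it needs.

Next we check that nothing is overwritten too early. The records written by a sweep are read only by the following sweep, which writes the other side. Priors and activities alternate between two pages, so a value of index $k$ is replaced by the value of index $k+2$. The values written by $\mathsf Z_k$ and $\mathsf V^*_k$ are last read by time $\tau_{k+1}$, and neither $\mathsf Z_{k+2}$ nor $\mathsf V^*_{k+2}$ starts earlier. The values written by $\mathsf X_k$ and $\mathsf U^*_k$ are last read by time $\tau_k+330$, and neither $\mathsf X_{k+2}$ nor $\mathsf U^*_{k+2}$ starts before $\tau_k+474$.

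By induction over the tasks, the two lemmas show that every task produces the reference values. The pass $\mathsf Z_1$ ends at cycle $948$, and $\mathsf Z_i$ ends at cycle $\tau_i$ for $i\ge2$.
\end{proof}

\subsection{Timing for the $[[144,12,12]]$ gross code}

The core of \cite{bascones} takes $1728i+10$ cycles. The ratio to our count is $1.83$ for $i=1$. For $i\ge2$ it increases from $3466/2226>1.55$ towards $1.82$. Thus every decoding, including those in the latency tail, takes fewer cycles by a factor of at least 1.55.

Our count is at most $948+1278(i-1)$ for all $i\ge1$. At physical error rate $10^{-3}$, the latency in \cite{bascones} is computed from a mean of 1.13 iterations for the ensemble, taken from \cite{maan}. Both architectures have the same distribution of $i$. With this mean, our average is at most
\begin{equation}
948+1278\cdot0.13<1115\ \text{cycles},
\end{equation}
against 1963. This is within 6\% of the $936\cdot1.13$ cycles needed by any core that processes one check of $D_Z$ per cycle.

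At the 3.647\,ns clock period of \cite{bascones}, the bound is $4.07\,\mu$s for twelve rounds, or 339\,ns per round. The average latency is lower than that of \cite{bascones} at any clock above 156\,MHz, and below $1\,\mu$s per round at any clock above 93\,MHz.

\subsection{Resources for the $[[144,12,12]]$ gross code}

We use BRAMs in the $1024\times36$ and $512\times72$ configurations. Distributed RAM is counted in simple dual-port blocks of $64\times7$ bits, each made of eight LUTs \cite{amd}. Table~\ref{tab:mem} lists all memories, with both sides sized for $D_Z$. As in \cite{bascones}, the convergence test also keeps the hard decisions and the syndrome in registers.

\begin{table}[h]
\centering
\caption{Memories of the ensemble}
\label{tab:mem}
\begin{tabular}{l|c|c}
Memory&Depth $\times$ width&Cost\\\hline\hline
\multicolumn{3}{l}{\emph{Per tile (72 tiles per core)}}\\\hline
Values&$256\times10$&8 blocks\\
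Priors&$384\times14$&12 blocks\\
Activities (2 halves, 2 copies)&$256\times7$&16 blocks\\\hline
\multicolumn{3}{l}{\emph{Per serial unit (2 units per core)}}\\\hline
Control ROM&$936\times406$&12 BRAMs\\
Check messages&$936\times56$&2 BRAMs\\
Syndrome buffer&$1872\times1$&1 BRAM\\\hline
\multicolumn{3}{l}{\emph{Per core}}\\\hline
Records (2 copies)&$342\times1368$&38 BRAMs\\\hline
\multicolumn{3}{l}{\emph{Shared by all cores}}\\\hline
Edge priors&$824\times1008$&28 BRAMs\\
Node priors&$232\times504$&7 BRAMs\\
Sweep control&$824\times59$&2 BRAMs
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
A control word has $36\cdot(8+3)+10=406$ bits. A check-message word has $2\cdot7+6+36=56$ bits. The syndrome buffer holds two windows and uses a one-bit-wide BRAM configuration. A record word has $72\cdot19=1368$ bits, and there are $122+110$ such words plus 110 default ones.

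The cores run in lockstep and have the same priors and sweeps, so they can share the last three memories. The two sweeps take at most $415+409=824$ steps, and each step reads $2\cdot72\cdot7=1008$ bits of edge priors. Its control word has 25 bits per pipeline: 7 for the source orbit, 7 for the shift, 10 for the two edge labels and one valid flag. Another 9 bits give the target orbit and mark its first and last steps.

A core therefore uses $2\cdot15+38=68$ BRAMs and $72\cdot36\cdot8=20\,736$ LUTs as memory. The ensemble uses $24\cdot68+37=1669$ BRAMs and $497\,664$ LUTs.
\end{proof}

A VU19P has 2160 BRAMs and 58.4\,Mb of distributed RAM \cite{amd}. The ensemble takes 77\% of the former and about half of the latter. The design of \cite{bascones} uses $8\cdot2121=16\,968$ BRAMs, about ten times more. Charging our distributed RAM at 64 bits per LUT, the totals are $93.4\times10^6$ and $625.5\times10^6$ bits, a ratio of 6.7. Table~\ref{tab:cmp} summarizes the comparison.

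\begin{table}[h]
\centering
\caption{Architectures for the 24-decoder GARI ensemble. The last column is derived, not measured.}
\label{tab:cmp}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l|c|c|c}
&\cite{maan}&\cite{bascones}&This work\\\hline\hline
FPGAs&48&8&1 (by memory)\\
BRAMs&--&16\,968&1669\\
Tiles per serial unit&--&45&36\\
Cycles for $i$ iterations&--&$1728i+10$&$\le948i+330$\\
Mean latency per round&273\,ns&596\,ns&339\,ns at 274\,MHz
\end{tabular}
\end{table}

Theorem~\ref{thm:main} does not cover logic utilization or clock frequency, for which we can give only an estimate. The device offers about 170\,000 LUTs per core. Scaling the 45-tile datapath of \cite{bascones} to 72 tiles gives about 18\,300 LUTs. Adding its 5789-LUT parity check, our shifters and our distributed RAM gives about 49\,000. This leaves about 120\,000 LUTs per core for 144 seven-bit lanes, 72 accumulators and glue logic. We therefore expect the ensemble to fit, but only place and route can confirm this. At the assumed clock, the 48-device architecture of \cite{maan} also remains faster in absolute terms.

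\section{Conclusions}

For any CSS circuit under depolarizing noise, the $U,V$ checks of the GARI min-sum decoder are exactly a sparse reweighting of priors. They need no stored message or sign for any $Y$ error. This applies equally to the first stage of GARI++ on surface and color codes.

For the gross code, this reduction, a 36-tile mapping and a static schedule give an architecture with the same output as the reference decoder. Compared with \cite{bascones}, it takes 1.76 times fewer cycles on average and 6.7 times fewer memory bits. The memory of the whole ensemble fits in one FPGA instead of eight.

The next step is to synthesize the design. It would also be useful to measure the number of active nodes. If it is small, Corollary~\ref{cor:sparse} would allow a smaller $U,V$ unit that also serves codes without translation symmetry.

\end{document}
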